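\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\db}{\bar\delta}
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{\bf Einstein--Maxwell--dilaton metrics beyond Einstein--Weyl structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersionless Kadomtsev--Petviashvili (dKP) and $SU(\infty)$ Toda equations are known to generate solutions of $(3+1)$ Einstein--Maxwell--dilaton theory with attractive electric force. These require the dilaton coupling $a=\sqrt3$, have a Killing vector, and depend on functions of two variables. We go beyond all three restrictions. A deformation of dKP gives solutions for every $a$. For $a=\sqrt3$ a four--dimensional Monge--Amp\`ere equation, with dKP and Toda as reductions, gives solutions depending on two functions of three variables. For $a=0$ we obtain four functions of three variables. Generic members of the last two families have no Killing vector, and explicit solutions without Killing vectors are found for every $a\neq0$.
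\end{abstract}

\section{Introduction}

Exact solutions of the Einstein equations are usually found by imposing an isometry or a shear--free null congruence. Supersymmetry does not escape this pattern in Lorentzian signature, as the square of a Killing spinor is normally a causal Killing vector \cite{Tod}. The resulting free data are far smaller than Cauchy data, which consist of functions of three variables.

There is more room if like charges attract \cite{GR}. The Lagrangian is then
$R-2(\nabla\Phi)^2+e^{-2a\Phi}F_{\mu\nu}F^{\mu\nu}$, and the equations for a metric $G$ of signature $(-+++)$, a dilaton $\Phi$ and a two--form $F$ are
\begin{equation}\label{EMD}
\begin{gathered}
R_{\mu\nu}=2\nabla_\mu\Phi\nabla_\nu\Phi-2e^{-2a\Phi}\big(F_{\mu\rho}F_\nu{}^\rho-\tfrac14G_{\mu\nu}F^2\big),\\
\d F=0,\qquad \d(e^{-2a\Phi}*F)=0,\qquad \Box\Phi=\tfrac a2e^{-2a\Phi}F^2,
\end{gathered}
\end{equation}
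where $F^2=F_{\mu\nu}F^{\mu\nu}$. Dunajski \cite{D06} solved them for $a=\sqrt3$ by a time--like Kaluza--Klein reduction of the product of a line with an anti--self--dual vacuum metric of signature $(2,2)$. His metrics are
\begin{equation}\label{old}
G=V^{1/2}h+V^{-1/2}\d z^2,
\end{equation}
where $h$ represents a flat, dKP or Toda Einstein--Weyl structure in $2+1$ dimensions and $V$ is a distinguished monopole.\footnote{We reverse the sign of $\Phi$ and halve $F$ relative to \cite{D06}.}

Later work has used Killing spinors. Sabra \cite{S15} found the analogues of the Israel--Wilson--Perj\'es metrics for $a=0$, and vector multiplets were added in \cite{BS}. These solutions have a space--like Killing vector. With a cosmological constant, Gutowski and Sabra \cite{GS18} obtained gravitational waves, Kundt metrics, a cosmological family and fibrations over hyper--CR Einstein--Weyl spaces (see also \cite{DGS}). All these families are governed by equations in at most three independent variables. Majorana Killing spinors have been analysed in signatures $(2,2)$ and $(3,2)$ \cite{GS19,FGS}. The Lorentzian Majorana case of \cite{GS18} is shear--free, with a null Maxwell field.

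We shall show that without a cosmological constant a Majorana Killing spinor can have shear, and that this leads to much larger families.
\begin{itemize}
\item The dKP solutions extend to every $a$ (Proposition \ref{dkp}).
\item For $a=\sqrt3$ the flat, the dKP and one of the two Toda families of \cite{D06} are reductions of one equation in four dimensions. Its solutions depend on two functions of three variables (Proposition \ref{kk}).
\item For $a=0$ the solutions with a Majorana Killing spinor depend on four functions of three variables (Proposition \ref{zero}). This is half of the freedom in the general solution.
\item These couplings are exceptional. For $a^2\neq0,3$ a Majorana Killing spinor with shear allows only functions of two variables (Proposition \ref{sep}).
\item For every $a$ there are solutions with a non--null Maxwell field and no Killing vector (Proposition \ref{nokv} and Section \ref{ex}).
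\end{itemize}
To our knowledge no families with free functions of three variables were known in this theory.

All our results are local. As in \cite{D06} the Maxwell energy is negative. The method cannot avoid this, since a twist--free null congruence with shear and no expansion violates the null energy condition.

\section{Majorana Killing spinors}

Set $s=1+a^2$ and $\Phi=aU$. We use the Newman--Penrose formalism \cite{NP} for the metric $-G$. The null frame $(D,\Delta,\delta,\db)$ has dual coframe $(n,\ell,\bar m,m)$, and
\[
G=-2\ell n+2m\bar m,\qquad \sqrt2\,\delta=E_1+iE_2,\qquad \sqrt2\,m=e^1+ie^2 .
\]
The complex two--form with Maxwell scalars $\phi_0,\phi_1,\phi_2$ is
\[
\Sigma(\phi_0,\phi_1,\phi_2)=\phi_0\,n\wedge\bar m+\phi_1(n\wedge\ell+m\wedge\bar m)+\phi_2\,m\wedge\ell .
\]
Let $\psi_{AB}$ be the Maxwell spinor of $-\sqrt{2/s}\,e^{-a\Phi}F$. We call a non--vanishing $o_A$ a \emph{Majorana Killing spinor} if
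\begin{equation}\label{KSE}
\nabla_{AA'}o_B=\psi_{AB}\,\bar o_{A'},\qquad \bar o^{A'}\nabla_{AA'}U=-\psi_{AB}\,o^B,
\end{equation}
where the second equation is omitted if $a=0$. This is the real form, suited to (\ref{EMD}), of the equations of Gibbons et al.\ \cite{GKLTT}.

In a dyad containing $o_A$ the first equation says that $\kappa=\rho=\epsilon=\alpha=0$, that $\beta=\tau$, and that $\psi_{AB}$ has components $(\sigma,\tau,\gamma)$. The commutators determine the spin coefficients, so (\ref{KSE}) is equivalent to
\begin{equation}\label{comm}
\begin{aligned}
[\Delta,D]&=(\gamma+\bar\gamma)D-(\bar\tau+\pi)\delta-(\tau+\bar\pi)\db,\\
[\delta,D]&=(\tau-\bar\pi)D-\sigma\db,\\
[\delta,\Delta]&=-\bar\nu D+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\db,\\
[\db,\delta]&=(\bar\mu-\mu)D-\bar\tau\delta+\tau\db,
\end{aligned}
\end{equation}
together with
\begin{gather}
F=-\sqrt{s/2}\;e^{a\Phi}(\cF+\bar\cF),\qquad \cF=\Sigma(\sigma,\tau,\gamma),\label{Fdef}\\
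DU=-\sigma,\qquad \db U=-\tau\qquad(a\ne0).\label{dil}
\end{gather}
In particular $\d\ell=0$, and we write $\ell=\d t$. The shear $\sigma$ is real if $a\neq0$. If $J=\sigma\gamma-\tau^2$, then $e^{-2a\Phi}F^2=4s\,\mathrm{Re}\,J$ and $F\wedge F$ is a non--zero multiple of $\mathrm{Im}\,J$. When $\sigma,\tau,\gamma$ are all real,
\begin{equation}\label{Freal}
\begin{aligned}
F&=-\sqrt s\,e^{a\Phi}\big[(\sigma n-\gamma\ell)\wedge e^1+\sqrt2\,\tau\,n\wedge\ell\big],\\
e^{-2a\Phi}*F&=\pm\sqrt s\,e^{-a\Phi}(\sigma n+\gamma\ell+\sqrt2\,\tau e^1)\wedge e^2 .
\end{aligned}
\end{equation}

We now find which field equations follow from (\ref{KSE}). By (\ref{Fdef}) and (\ref{dil}) the Einstein equations are
\begin{gather}
\Phi_{00}=-|\sigma|^2,\qquad \Phi_{01}=-\sigma\bar\tau,\qquad \Phi_{11}+3\Lambda=-|\tau|^2,\label{E1}\\
\begin{gathered}
\Phi_{11}-3\Lambda=-s|\tau|^2-a^2\sigma\Delta U,\qquad \Phi_{02}=a^2\bar\tau^2-s\sigma\bar\gamma,\\
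\Phi_{12}=-s\tau\bar\gamma-a^2\bar\tau\Delta U,
\end{gathered}\label{E2}\\
\Phi_{22}=a^2(\Delta U)^2-s|\gamma|^2.\label{E3}
\end{gather}
The Ricci identities (4.2a) and (4.2d) of \cite{NP} are the first two equations in (\ref{E1}). The identities (4.2c, k, f, l, q, p, o, n) become, in this order,
\begin{align}
D\tau&=(\bar\tau+\pi)\sigma+\Psi_1+\Phi_{01},\nonumber\\
-\db\sigma&=\sigma\bar\tau-\Psi_1+\Phi_{01},\nonumber\\
D\gamma&=|\tau|^2+2\pi\tau+\Psi_2+\Phi_{11}-\Lambda,\nonumber\\
-\db\tau&=|\tau|^2-\lambda\sigma-\Psi_2+\Phi_{11}+\Lambda,\nonumber\\
-\db\tau&=-\lambda\sigma-\Psi_2-2\Lambda,\nonumber\\
\delta\tau-\Delta\sigma&=(\mu-3\gamma+\bar\gamma)\sigma+2\tau^2+\Phi_{02},\nonumber\\
\delta\gamma-\Delta\tau&=(2\mu-\gamma+\bar\gamma)\tau-\sigma\nu+\Phi_{12},\nonumber\\
\delta\nu-\Delta\mu&=\mu^2+|\lambda|^2+(\gamma+\bar\gamma)\mu-\bar\nu\pi-2\tau\nu+\Phi_{22}.\label{Rn}
\end{align}
The fourth and fifth give the last equation in (\ref{E1}).

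The values of $\d\Sigma(\phi_0,\phi_1,\phi_2)$ on $(D,\db,\delta)$, $(D,\db,\Delta)$, $(D,\Delta,\delta)$ and $(\delta,\db,\Delta)$ are
\begin{equation}\label{M}
\begin{aligned}
M_1&=D\phi_1-\db\phi_0-\pi\phi_0,\\
M_2&=D\phi_2-\db\phi_1+\lambda\phi_0-2\pi\phi_1,\\
M_3&=\delta\phi_1-\Delta\phi_0-(\mu-2\gamma)\phi_0-2\tau\phi_1+\sigma\phi_2,\\
M_4&=\delta\phi_2-\Delta\phi_1+\nu\phi_0-2\mu\phi_1+\tau\phi_2 .
\end{aligned}
\end{equation}
For the form $\cF$ the Ricci identities give
\[
M_1=0,\quad M_2=|\tau|^2+\Phi_{11}-3\Lambda,\quad M_3=\sigma\bar\gamma+\Phi_{02},\quad M_4=\tau\bar\gamma+\Phi_{12}.
\]
The two Maxwell equations in (\ref{EMD}) combine into $\d\cF=-a^2\,\d U\wedge\bar\cF$, that is
\[
M_1=0,\quad M_2=-a^2(|\tau|^2+\sigma\Delta U),\quad M_3=-a^2\bar J,\quad M_4=-a^2(\tau\bar\gamma+\bar\tau\Delta U).
\]
They are therefore equivalent to (\ref{E2}). If they hold and $a\neq0$, then
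\begin{align*}
\tfrac12\Box U&=\delta\db U-\bar\tau\,\delta U-(\Delta+\mu-\gamma-\bar\gamma)DU\\
&=2J-\bar J-M_3=2J+(a^2-1)\bar J .
\end{align*}
The real part is the dilaton equation, and the imaginary part is $(3-a^2)\,\mathrm{Im}\,J=0$. This proves the following.

\begin{prop}\label{basic}
Let $(G,\Phi,F)$ admit a Majorana Killing spinor and satisfy the two Maxwell equations. Then it solves {\em(\ref{EMD})} if and only if {\em(\ref{E3})} holds. Moreover
\[
a(a^2-3)\,F\wedge F=0 .
\]
\end{prop}
The same obstruction was found by Nozawa \cite{Noz} for the usual sign of the Maxwell term.

\section{The dKP equation at arbitrary coupling}

Take a function $u(x,y,t)$ with $V=u_x/2>0$, define $U$ by $V=e^{sU}$, and set
\begin{equation}\label{delta}
\delta=\tfrac1{\sqrt2}(e^{-U}\p_y+ie^U\p_z),
\end{equation}
with $D=\frac12e^{-2U}\p_x$ and $\Delta=\p_t-u\p_x$. The commutators have the form (\ref{comm}), where
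\begin{gather*}
\sigma=-DU,\qquad \tau=-\pi=-\tfrac1{\sqrt2}e^{-U}U_y,\qquad \gamma=V-\Delta U,\\
\mu=0,\qquad\lambda=\Delta U,\qquad \nu=\sqrt2\,e^Uu_y .
\end{gather*}
Thus (\ref{dil}) holds. Put $\mathcal E=2\Delta V-sV^2-u_{yy}$. Formulae (\ref{Freal}) give
\begin{align*}
\sqrt s\,F&=\d(V\d y+u_y\d t)-\mathcal E\,\d t\wedge\d y,\\
\sqrt s\,e^{-2a\Phi}*F&=\pm\,\d(V^{-1}+st)\wedge\d z ,
\end{align*}
so both Maxwell equations hold if $\mathcal E=0$. Identity (\ref{Rn}) gives $\Phi_{22}=u_{yy}-(\Delta U)^2$, whereas the right side of (\ref{E3}) is $2\Delta V-sV^2-(\Delta U)^2$. Hence (\ref{E3}) is again $\mathcal E=0$, and Proposition \ref{basic} applies.

\begin{prop}\label{dkp}
Let $a\in\R$ and $s=1+a^2$. Let $u(x,y,t)$ satisfy
\begin{equation}\label{gdkp}
u_{xt}-uu_{xx}-\frac{1+a^2}{4}\,u_x^2=u_{yy},
\end{equation}
with $V=u_x/2>0$. Then {\em(\ref{EMD})} is solved by
\begin{gather*}
G=V^{2/s}(\d y^2-4\d x\d t-4u\d t^2)+V^{-2/s}\d z^2,\\
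\Phi=\frac as\log V,\qquad F=\frac1{\sqrt s}\,\d(V\d y+u_y\d t).
\end{gather*}
\end{prop}
For $a=\sqrt3$ this is the dKP family of \cite{D06}. For the string coupling $a=1$, (\ref{gdkp}) is the two--dimensional Hunter--Saxton equation, known as an asymptotic model \cite{AH}. Its $y$--independent reduction is the generalised Hunter--Saxton equation, which is solvable by quadratures for all $a$ \cite{Pav}.

\section{Kaluza--Klein reduction}

Let $a=\sqrt3$. Equations (\ref{EMD}) with $\Phi=\frac{\sqrt3}4\log V$ and $F=\d\mathcal A$ are equivalent to the Ricci--flatness of
\begin{equation}\label{lift}
g=V^{1/2}G-V^{-1}(\d\theta-2\mathcal A)^2
\end{equation}
\cite{GR,D06}. In place of a product metric we use Bryant's normal form \cite{Bry} for $(3,2)$ metrics with a parallel spinor,
\[
g=\d z^2+2\,\d p_i\,\d q^i+H_{ij}\,\d q^i\d q^j,\qquad \p^iH_{ij}=0,\qquad i,j=1,2,
\]
where $\p^i=\p/\p p_i$ and $\p_i=\p/\p q^i$. With $b$ standing for $z$ or $p_i$, the non--zero Christoffel symbols are
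\begin{gather*}
\Gamma^{q^l}_{ij}=-\tfrac12\p^lH_{ij},\qquad \Gamma^z_{ij}=-\tfrac12\p_zH_{ij},\qquad \Gamma^{p_l}_{jb}=\tfrac12\p_bH_{lj},\\
\Gamma^{p_l}_{ij}=\tfrac12(\p_iH_{lj}+\p_jH_{li}-\p_lH_{ij}+H_{lm}\p^mH_{ij}).
\end{gather*}
The determinant is constant, and the only Ricci components are
\[
2R_{ij}=H_{lm}\p^l\p^mH_{ij}-\p^lH_{im}\,\p^mH_{jl}-(2\p^l\p_l+\p_z^2)H_{ij}.
\]
Put $p_i=(2x,2r)$ and $q^i=(t,q)$, and introduce a potential $\Theta$ as in Pleba\'nski's second heavenly form \cite{Ple}:
\[
g=\d z^2+4(\d x\d t+\d r\d q-\Theta_{rr}\d t^2+2\Theta_{xr}\d t\d q-\Theta_{xx}\d q^2).
\]
Then $(R_{tt},R_{tq},R_{qq})=2(\mathcal H_{rr},-\mathcal H_{xr},\mathcal H_{xx})$, where
\[
\mathcal H=\Theta_{xt}+\Theta_{rq}+\Theta_{zz}+\Theta_{xx}\Theta_{rr}-\Theta_{xr}^2 .
\]

We now impose a Killing vector which may rescale the spinor. For a constant $k$ set
\[
\d q=\tfrac12e^{k\theta/2}\d\theta,\qquad r=e^{-k\theta/2}y,\qquad \Theta=e^{-k\theta}W(x,y,z,t).
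\]
Then $e^{k\theta}\mathcal H$ is the left side of (\ref{MA}) below. With $\eta=\d y+2W_{xy}\d t$ and $V^{-1}=W_{xx}+ky$ the metric becomes
\[
g=\d z^2+4\d t(\d x-W_{yy}\d t)+V\eta^2-V^{-1}(\d\theta-V\eta)^2,
\]
which has the form (\ref{lift}). We have obtained

\begin{prop}\label{kk}
Let $k\in\R$, and let $W(x,y,z,t)$ satisfy
\begin{equation}\label{MA}
W_{xt}+W_{zz}+(W_{xx}+ky)W_{yy}-W_{xy}^2-kW_y=0,
\end{equation}
with $V^{-1}=W_{xx}+ky>0$. Then
\begin{gather*}
G=V^{1/2}(\d y+2W_{xy}\d t)^2+V^{-1/2}\big(\d z^2+4\d x\d t-4W_{yy}\d t^2\big),\\
\Phi=\frac{\sqrt3}4\log V,\qquad F=\frac12\,\d\big(V(\d y+2W_{xy}\d t)\big)
\end{gather*}
solve {\em(\ref{EMD})} with $a=\sqrt3$.
\end{prop}
By the Cauchy--Kovalevskaya theorem, $W$ and $W_z$ at $z=0$ are arbitrary analytic functions of three variables, subject only to $V>0$. The principal symbol of (\ref{MA}) is $V^{-1/2}G^{-1}$. For $k=0$ the solution admits a Majorana Killing spinor. Indeed, (\ref{comm})--(\ref{dil}) hold for $V=e^{4U}$, the vector (\ref{delta}), and
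\begin{gather*}
D=-\tfrac12e^{2U}\p_x,\qquad \Delta=\p_t-2W_{xy}\p_y+W_{yy}\p_x,\\
\gamma=\Delta U-\tfrac12W_{xyy}+\tfrac i2e^{2U}W_{xyz}.
\end{gather*}

To recover the solutions of \cite{D06}, take $W=w(x,y,t)+cxz^2$ with $c$ constant. Using (\ref{MA}) one finds that $G$ is given by (\ref{old}), with
\[
h=\d y^2+4\,\d t\;\varpi,\qquad \varpi=\d w_x+ky\,\d x+(2cx-kw_y)\,\d t .
\]
\begin{itemize}
\item Let $k=0$. The Legendre transform $X=-w_x$, $\varphi(X,y,t)=w+Xx$ (compare \cite{DMT}) turns (\ref{MA}) into $\varphi_{yy}-\varphi_{Xt}=2c\,\varphi_X\varphi_{XX}$, with $V=-\varphi_{XX}$. If $c=0$, then $h$ is flat and $V$ is any positive solution of the wave equation. If $c=1$, then $u=-2\varphi_X$ is any solution of dKP with $u_X>0$, and we obtain the fields of Proposition \ref{dkp}.

\item Let $k=2$ and $c=0$. Take a solution $u(v,y,t)$ of the Toda equation $u_{vt}+(e^u)_{yy}=0$ with $u_y>0$. Choose $\varphi$ such that $\varphi_v=e^u$ and $\varphi_{yy}=-u_t$, and use $x=\varphi_y/2$ as a coordinate in place of $v$. The equations $w_x=\varphi-y\varphi_y$ and $w_y=\varphi_t/2$ are compatible, because $\varphi_v\varphi_{yy}+\varphi_{vt}=0$. They give $\varpi=e^u\d v$. Hence $\varpi\wedge\d\varpi=0$, which is equation (\ref{MA}). We find
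\[
h=\d y^2+4e^u\d v\d t,\qquad V=u_y/2,\qquad V\eta=\tfrac12u_y\d y+u_t\d t .
\]
This is the Toda family denoted by $h^-$ in \cite{D06}. We do not obtain an extension of the other slice $h^+$.
\end{itemize}

\section{Other couplings}

\subsection{Vanishing coupling}

Let $a=0$, so that the Maxwell equations are $\d\cF=0$. From (\ref{comm}),
\[
\d m+\cF=\d t\wedge\big(\bar\pi\,n+\bar\lambda\,\bar m+(\bar\mu-\bar\gamma)\,m\big).
\]
This form is closed, and so equals $\d t\wedge\d b$ for some complex function $b$. The null rotation with $m\to m+b\ell$ preserves $o_A$ and $\cF$, and sets $\pi=\lambda=0$, $\mu=\gamma$. With $\cG=\Sigma(\tau,\gamma,\nu)$ the commutators are then equivalent to
\begin{equation}\label{str}
\d\ell=0,\qquad \d m=-\cF,\qquad \d n=\cG+\bar\cG,
\end{equation}
and $F=\d e^1$.

By (\ref{M}), the eight complex components of $\d\cF=0$ and $\d\cG=0$ amount to only six equations:
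\begin{equation}\label{six}
\begin{aligned}
D\tau&=\db\sigma, &\qquad \delta\tau-\Delta\sigma&=2\tau^2-2\sigma\gamma,\\
D\gamma&=\db\tau, & \delta\gamma-\Delta\tau&=\tau\gamma-\sigma\nu,\\
D\nu&=\db\gamma, & \delta\nu-\Delta\gamma&=2\gamma^2-2\tau\nu .
\end{aligned}
\end{equation}
The first two rows are $\d\cF=0$, and the last two are $\d\cG=0$. The first five equations follow from (\ref{str}): the fifth is obtained by evaluating $\d(\cG+\bar\cG)=0$ on $(D,\db,\Delta)$. By (\ref{Rn}) the sixth is $\Phi_{22}=-|\gamma|^2$, which is (\ref{E3}). So the whole problem is (\ref{str}) together with $\d\cG=0$.

We apply Cartan's test \cite{BCG}. Consider the $28$--dimensional manifold whose points consist of a coframe at a point of $\R^4$ and a vector $(\sigma,\tau,\gamma,\nu)\in\mathbb C^4$. The four real two--forms defined by (\ref{str}) and the four real three--forms contained in $\d\cF,\d\cG$ generate a differentially closed ideal. Its integral four--planes which project onto $\R^4$ are defined by the $24$ real equations (\ref{str}) and the $12$ real equations (\ref{six}). These are affine and independent in the first derivatives, so the integral planes form a smooth submanifold of codimension $36$.

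In such a plane choose vectors $v_1,v_2,v_3$ spanning a space--like subspace. Let $c_j$ be the rank of the polar equations of the span of $v_1,\dots,v_j$, so $c_0=0$. The two--forms contribute $4j$ independent equations, which do not involve the variations $(\dot\sigma,\dot\tau,\dot\gamma,\dot\nu)$. In the equations coming from the three--forms these variations appear as
\[
\Sigma(\dot\sigma,\dot\tau,\dot\gamma)(v_i,v_l),\qquad \Sigma(\dot\tau,\dot\gamma,\dot\nu)(v_i,v_l),\qquad i<l\leq j .
\]
For $j=2$ these are two complex functionals with coefficients $(z_0,z_1,z_2,0)$ and $(0,z_0,z_1,z_2)$. The $z_i$ are not all zero, so the real rank is $4$. For $j=3$ the real rank is $8$, because a self--dual two--form is determined by its restriction to a space--like hyperplane. Therefore
\[
c_0+c_1+c_2+c_3\geq 0+4+12+20=36 .
\]
Cartan's inequality forces equality, and the system is involutive with characters $(4,8,8,4)$.

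The choice of coordinates accounts for $(4,4,4,4)$, which leaves $(0,4,4,0)$. The coframe is determined by $(G,F)$ up to a finite--dimensional choice of $o_A$ and a null rotation with $b=b(t)$, and this does not affect the last non--zero character. The Cartan--K\"ahler theorem now gives

\begin{prop}\label{zero}
For $a=0$ the solutions of {\em(\ref{EMD})} with a Majorana Killing spinor are locally $G=-2\ell n+2m\bar m$, $F=\sqrt2\,\mathrm{Re}\,\d m$, where the coframe satisfies {\em(\ref{str})} and $\d\cG=0$. This system is involutive. Up to diffeomorphisms its general analytic solution depends on four functions of three variables.
\end{prop}

\subsection{Generic coupling}

Now assume that $a\neq0$, $\sigma\neq0$ and $F\wedge F=0$. The last condition is automatic unless $a^2=3$. Since $DU\neq0$, a null rotation sets $\delta U=0$. Then $\tau=0$, and $\gamma$ is real because $J$ is.

Put $N=1/DU=-1/\sigma$. Applying the second and fourth commutators in (\ref{comm}) to $U$ gives $\bar\pi=\delta N/N$ and $\mu=\bar\mu$. Hence $[\delta,ND]=\db$ and $[\db,\delta]=0$, so the fields $ND$, $e^UE_1$ and $e^{-U}E_2$ commute. They are tangent to the level sets of $t$. Thus there are coordinates $(U,y,z,t)$ in which $\delta$ is given by (\ref{delta}) and
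\[
D=N^{-1}\p_U,\qquad \Delta=\p_t-P\p_y-Q\p_z-H\p_U
\]
for some functions $P,Q,H$.

Define $A=-H-\gamma$ and $B=-H+\gamma$. By (\ref{Freal}) the two--forms
\[
e^{sU}(\d U-A\d t)\wedge(\d y+P\d t),\qquad e^{-sU}(\d U-B\d t)\wedge(\d z+Q\d t)
\]
are constant multiples of $F$ and $e^{-2a\Phi}*F$. They are closed if and only if $A,P$ do not depend on $z$, the functions $B,Q$ do not depend on $y$, and
\begin{equation}\label{s1}
P_y=A_U+sA,\qquad Q_z=B_U-sB .
\end{equation}
The two remaining commutators are
\begin{align*}
[\Delta,D]&=(H_U-N^{-1}\Delta N)D+N^{-1}(P_U\p_y+Q_U\p_z),\\
[\delta,\Delta]&=-N(\delta H)D-\tfrac12(P_y+Q_z)\delta-\big(H+\tfrac12(P_y-Q_z)\big)\db .
\end{align*}
The first agrees with (\ref{comm}) exactly when
\begin{equation}\label{s2}
N_y=-e^{2U}P_U,\qquad N_z=-e^{-2U}Q_U,\qquad \Delta N=(H_U+A-B)N .
\end{equation}
The second determines $\nu$, $\mu$ and $\lambda$. Substituting them in (\ref{Rn}) turns (\ref{E3}) into
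\begin{multline}\label{s3}
\Delta(P_y+Q_z)+N^{-1}\big[e^{-2U}(N^2H_y)_y+e^{2U}(N^2H_z)_z\big]\\
=P_y^2+Q_z^2+2(sAB+AQ_z-BP_y).
\end{multline}
Conversely, (\ref{s1})--(\ref{s3}) give all the hypotheses of Proposition \ref{basic}.

Equations (\ref{s1}) and (\ref{s2}) can be solved for $A_U,B_U,P_U,Q_U$ and $N_t$. Order derivatives by total order, then by the number of $t$--derivatives, and then by the number of $U$--derivatives. Each of these five derivatives is then expressed through earlier ones. By induction, the Taylor series of a solution is fixed by $A,B,P,Q$ on one level set of $U$ and by $N$ on one level set of $t$. Since $N_{yz}=0$, these data are six functions of two variables.

\begin{prop}\label{sep}
Let $a^2\neq0,3$. The solutions of {\em(\ref{EMD})} admitting a Majorana Killing spinor with $\sigma\neq0$ are locally
\begin{gather*}
G=e^{2U}(\d y+P\d t)^2+e^{-2U}(\d z+Q\d t)^2-2N\d t(\d U+H\d t),\\
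\Phi=aU,\qquad F=\sqrt s\,e^{sU}(\d U-A\d t)\wedge(\d y+P\d t),
\end{gather*}
where $H=-(A+B)/2$, $N\neq0$, and the functions $A,P$ of $(U,y,t)$, $B,Q$ of $(U,z,t)$ and $N$ satisfy {\em(\ref{s1})--(\ref{s3})}. The analytic solutions are determined by finitely many functions of two variables. The same formulae also give solutions when $a^2=0$ or $3$.
\end{prop}
Proposition \ref{dkp} shows that free functions of two variables do occur.

\section{Absence of Killing vectors}

In the families of Propositions \ref{kk} and \ref{zero}, every finite jet at a point which satisfies the prolonged equations belongs to an analytic solution. This follows from the Cauchy--Kovalevskaya theorem in the first case, and from involutivity in the second. We use this freedom to produce four independent curvature invariants.

Let $I_0=R$ in the first family and $I_0=R_{\mu\nu}R^{\mu\nu}$ in the second. Regard a covector $\xi$ at the point as a linear function of coordinates centred there. We claim that, on an open dense set of jets, the following holds for each $j\geq0$ and for all $\xi$ in an open dense subset of the null cone:
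\begin{quote}
$(*)$ An arbitrarily small change of the jet of the solution adds $\varepsilon\,\xi^{j+1}$, with $\varepsilon\neq0$, to the $(j+1)$--jet of $I_0$, and preserves the $j$--jet of $G$.
\end{quote}
In the first family $R=\frac38V^{-2}G^{-1}(\d V,\d V)$. Add a small multiple of $\xi^{j+4}$ to $W$. As $\xi$ is characteristic, the prolonged equation still holds on $(j+4)$--jets. The resulting $\varepsilon$ is a non--zero multiple of $\xi(\p_x)^2G^{-1}(\xi,\d V)$. So $(*)$ holds wherever $\d V\neq0$.

In the second family $I_0$ is a non--zero constant times $|J|^2$. Let $\xi$ take the values $(1,\zeta,\bar\zeta,|\zeta|^2)$ on $(D,\db,\delta,\Delta)$. Add $c\,(1,\zeta,\zeta^2,\zeta^3)\,\xi^{j+1}$ to $(\sigma,\tau,\gamma,\nu)$, where $c\in\mathbb C$ is small, and keep the $(j+1)$--jet of the coframe. This respects the prolongations of (\ref{str}) and (\ref{six}) on $(j+1)$--jets. Now $\varepsilon$ is a non--zero multiple of $\mathrm{Re}\big(c\bar J(\gamma-2\tau\zeta+\sigma\zeta^2)\big)$. So $(*)$ holds wherever $J\neq0$.

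Set $\mathcal X=\nabla I_0$ and $I_{j+1}=\mathcal X(I_j)$. Applying $(*)$ with $j=0$ we can arrange that $\mathcal X\neq0$. For $j\geq1$ we have
\[
\d I_j=2\,\nabla^{j+1}I_0(\mathcal X,\dots,\mathcal X,\,\cdot\,)+\dots,
\]
where the omitted terms depend only on the $j$--jets of $I_0$ and $G$. The change $(*)$ therefore adds a non--zero multiple of $\xi(\mathcal X)^j\xi$ to $\d I_j$, and leaves $\d I_0,\dots,\d I_{j-1}$ unchanged at the point. The admissible $\xi$ with $\xi(\mathcal X)\neq0$ span the cotangent space. Taking $j=1,2,3$ in turn we achieve
\[
\d I_0\wedge\d I_1\wedge\d I_2\wedge\d I_3\neq0 .
\]
This is an open condition on a finite jet, and we have just shown it to be dense. A Killing vector annihilates every $I_j$, and so must vanish.

\begin{prop}\label{nokv}
In each of the families of Propositions {\em\ref{kk}} and {\em\ref{zero}} there is an open dense set of jets of some finite order such that the analytic solutions with these jets admit no non--zero local Killing vector.
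\end{prop}
The argument also shows that the free functions in Proposition \ref{kk} cannot be removed by coordinate changes. The tensors $\xi^{\otimes j}$ span the trace--free symmetric tensors. Hence $\nabla^jR$ contains $(j+1)^2$ parameters which are independent of lower order data, and this is the growth rate for two functions of three variables.

\section{Examples}\label{ex}

Equation (\ref{MA}) has a large explicit sector. If $W=y\,w_1(x,z,t)+w_0(x,z,t)$, it reduces to two flat wave equations,
\[
(\p_x\p_t+\p_z^2)w_1=0,\qquad (\p_x\p_t+\p_z^2)w_0=(\p_xw_1)^2+kw_1 .
\]
For instance $k=0$ and $W=xyz+x^3/6+z^4/12$ give $V=1/x$ and $F\wedge F\neq0$. So the coupling $a^2=3$ is a true exception in Proposition \ref{basic}.

For an example at arbitrary coupling put $p=s/(1+s)$, $T=1/t$, $Y=t^{-p}y$ and $Z=t^{-p}z$, where $t>0$. Let $f_0,f_1,f_2$ be any functions of $U$. In Proposition \ref{sep} take
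\begin{gather*}
A=-B=-\frac p{st},\qquad P=-\frac{py}t+t^{p-2}f_1,\qquad Q=-\frac{pz}t+t^{p-2}f_2,\\
N=t^{2p-2}L,\qquad L=f_0-e^{2U}f_1'\,(Y-f_1T)-e^{-2U}f_2'\,(Z-f_2T).
\end{gather*}
Here $H=0$ and $\Delta L=0$. Equations (\ref{s1})--(\ref{s3}) reduce to $p/s=1-p$, which holds. Wherever $L\neq0$ we obtain the solution
\begin{equation}\label{example}
\begin{gathered}
G=T^{-2p}\big[e^{2U}(\d Y-f_1\d T)^2+e^{-2U}(\d Z-f_2\d T)^2+2L\,\d T\,\d U\big],\\
\Phi=aU,\qquad F=s^{-1/2}\,\d(e^{sU}T^{-p})\wedge(\d Y-f_1\d T).
\end{gathered}
\end{equation}
Its Maxwell field is non--null, since $J=-(1-p)/\chi$, where $\chi=tN=T^{1-2p}L$.

By (\ref{E1})--(\ref{E3}) the Ricci endomorphism has eigenvalues $\mp2sJ$ on $E_1,E_2$, and $\pm2\sqrt s\,J$ on the plane spanned by $D,\Delta$. They diverge at $L=0$, which is therefore a curvature singularity. For $a\neq0$ they are distinct, so any Killing vector preserves $\chi$, $E_1$ and $E_2$. It also preserves $\p_U=ND$, which is one of finitely many null vectors in that plane with $\mathrm{Ric}(\p_U,\p_U)=-2$. It must thus annihilate the four functions
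\[
\chi,\qquad \p_U\chi,\qquad E_1\chi=-T^{1-p}e^Uf_1',\qquad E_2\chi=-T^{1-p}e^{-U}f_2' .
\]
Suppose that $f_1'f_2'\neq0$. The last two are independent functions of $(U,T)$ if $(e^{2U}f_1'/f_2')'\neq0$. The first two are affine in $(Y,Z)$, with independent linear parts if $(e^{4U}f_1'/f_2')'\neq0$. All three conditions hold, for example, when $f_1=f_2=U$. Under them the metric (\ref{example}) has no Killing vector, for any $f_0$ and any $a\neq0$.

\end{document}
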